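\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PicCell}{PicCell}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Thick}{Thick}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
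\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\flt}{\mathrm{fl}}
\newcommand{\Spnp}{\mathrm{Sp}_{n,p}}
\newcommand{\Frnp}{\mathrm{Fr}_{n,p}}
\newcommand{\cSpnp}{\widehat{\mathrm{Sp}}_{n,p}}
\newcommand{\cFrnp}{\widehat{\mathrm{Fr}}_{n,p}}
\newcommand{\ccC}{\widehat{\cC}}
\newcommand{\Ult}{{\textstyle\prod}_{\cF}\,}
\newcommand{\Proto}{{\textstyle\prod}_{\cF}^{\Pic}\,}

\begin{document}

\title[Asymptotic algebraicity from pure objects]{A short proof that monochromatic homotopy theory is asymptotically algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

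\begin{abstract}
Barthel, Schlank, and Stapleton showed that, at any non-principal ultrafilter on the primes, the $\Pic$-generated protoproduct of the $K(n)$-local categories is symmetric monoidally equivalent to that of the completed Franke categories. We give a direct proof. On either side, the pure objects of the ultraproduct generate a periodization of one and the same bounded derived category of comodules, and the protoproduct can be read off from this subcategory. The argument uses no obstruction theory, no descent, and no $\mathbb{E}_\infty$-structure on Morava $E$-theory. It also yields the $E(n)$-local theorem, which it does not assume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The layers of the chromatic filtration of stable homotopy theory are the $K(n)$-local categories $\cSpnp$, one for each height $n$ and prime $p$. If the height is fixed and the prime grows, two things happen. The relevant comodules have homological dimension bounded independently of $p$, while their coefficient ring is concentrated in degrees divisible by $2p-2$. Consequently, more and more of the homotopy theory is determined by algebra.

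Barthel, Schlank, and Stapleton made this precise by means of ultraproducts. In \cite{BSS20} they compare the $E(n)$-local categories $\Spnp$ with the algebraic categories $\Frnp$ of Franke \cite{Fra96}. In \cite{BSS21} they introduce a completion $\cFrnp$ of $\Frnp$ and establish the following result, of which this paper gives a new proof.

\begin{thm}[Barthel--Schlank--Stapleton]\label{thm:intro}
For every $n\ge 0$ and every non-principal ultrafilter $\cF$ on the set of primes, there is a symmetric monoidal equivalence
\[
\Proto\cSpnp\simeq\Proto\cFrnp,
\]
and hence an equivalence between the Picard $\infty$-groupoids of the two sides.
\end{thm}

The original proof rests on the formality theorem of \cite{BSS20} for a cosimplicial $\mathbb{E}_\infty$-ring built from Morava $E$-theory. It restricts the resulting equivalences to torsion modules and then descends. Later work has produced comparisons of homotopy $k$-categories at a single large prime. These are due to Pstr\k{a}gowski \cite{Pst21} and Patchkoria--Pstr\k{a}gowski \cite{PP21} for $\Spnp$, and to Aamb{\o} \cite{Aam24} for $\cSpnp$; they do not address the tensor product. Barkan \cite{Bar23} proves a symmetric monoidal comparison for $\Spnp$ by developing an operadic form of Goerss--Hopkins obstruction theory. We use none of these comparison theorems.

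Call an object \emph{pure} if its $E(n)$-homology lies in a single residue class of degrees modulo $2p-2$. Pure objects are classified by their homology, an observation going back to Bousfield \cite{Bou85} and Franke \cite{Fra96}. Pstr\k{a}gowski \cite[Section 2]{Pst21} uses graded objects to turn this classification into a functor from comodules to a homotopy $k$-category of spectra, symmetric monoidal on $E(n)_*$-projective comodules. His construction is the closest precursor of ours, and we reprove what we need of it. The idea that weights force formality at an ultrafilter is taken from \cite{BSS20}, and the passage from complete to torsion objects from \cite{BSS21} and \cite{Aam24}.

What we add is the following. In the ultraproduct the truncation disappears, so that Pstr\k{a}gowski's construction gives a functor of $\infty$-categories. It extends to the bounded derived category of comodules by a universal property, and the extension becomes fully faithful once the internal shift is identified with the suspension. This determines the thick subcategory generated by the pure objects, with its tensor product, in terms of comodules alone. That subcategory is large enough for Theorem~\ref{thm:intro}, because invertible torsion objects are pure. The topological and algebraic sides are treated by the same argument throughout.

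\section{Main theorem and outline of the proof}

\subsection{The main theorem}\label{ssec:main}

Here is the precise form of Theorem~\ref{thm:intro}, as stated in \cite[Theorem 2.1]{BSS21}.

\begin{thm}\label{thm:main}
Let $n\ge0$ and let $\cF$ be a non-principal ultrafilter on the set of primes. Then $\Proto\cSpnp$ and $\Proto\cFrnp$ are compactly generated $\Q$-linear stable $\infty$-categories, and they are symmetric monoidally equivalent.
\end{thm}

We recall the definitions. Franke's category $\Frnp$ is obtained from quasi-periodic complexes of comodules for Morava $E$-theory by inverting the quasi-isomorphisms. It carries the derived tensor product. The categories $\cSpnp$ and $\cFrnp$ are the Bousfield localizations of $\Spnp$ at a finite complex of type $n$, and of $\Frnp$ at the quotient of the unit by $I_n=(p,v_1,\dots,v_{n-1})$.

The ultraproduct of a family of $\infty$-categories is $\Ult\cC_p=\colim_{S\in\cF}\prod_{p\in S}\cC_p$, formed in $\infty$-categories. For $\ccC_p=\cSpnp$ or $\cFrnp$, let $\PicCell_k(\ccC_p)$ consist of the compact objects which are retracts of objects built by cofiber sequences from at most $k$ invertible objects. Then
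\[
\Proto\ccC_p=\Ind\,\colim_k\Ult\PicCell_k(\ccC_p).
\]
The tensor products of the $\ccC_p$ induce a non-unital symmetric monoidal structure on this $\infty$-category. By \cite[Corollary 5.4.4.7]{HA}, such a structure is unital, in a unique way, as soon as some object $u$ satisfies $u\otimes-\simeq\mathrm{id}$. By the same result, a non-unital symmetric monoidal equivalence between unital $\infty$-categories is automatically unital. We construct $u$ in Lemma~\ref{lem:proto}.

For $n=0$, both $\cSpnp$ and $\cFrnp$ are the derived $\infty$-category of $\Q$, and there is nothing to prove. From now on $n\ge1$.

\subsection{Leitfaden and conventions}

The proof is summarized by the diagram
\[
\xymatrix@R=1.5pc{
\cK\ar@{^{(}->}[r]\ar@{-->}[dd]_{\sim} & \cP\ar@{^{(}->}[r] & \cT\ar@{^{(}->}[r] & \Ult\Spnp\\
& D^b(\cA)\ar[r]^-{R\otimes-} & \Mod_R(\Ind D^b(\cA))^{\omega}\ar[u]_{\sim}\ar[d]^{\sim}\\
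\cK'\ar@{^{(}->}[r] & \cP'\ar@{^{(}->}[r] & \cT'\ar@{^{(}->}[r] & \Ult\Frnp.}
\]
The top and bottom rows are defined in the same way.
\begin{itemize}
\item $\cT$ is the thick subcategory generated by the pure objects, and $\cP$ is the one generated by the invertible torsion objects. The inclusion $\cP\subseteq\cT$ comes from Lemma~\ref{lem:torsion}.
\item $\cK$ consists of the objects of $\cP$ with finitely generated homology. The protoproduct is $\Ind\cK$, by Lemma~\ref{lem:proto}.
\item $\cA$ is the abelian category of finite sums of pure objects in the ultraproduct of the comodule categories, and $R$ is a commutative algebra depending only on $\cA$.
\item The solid vertical equivalences are constructed in Propositions~\ref{prop:real} and~\ref{prop:period}. Their composite preserves tensor products and homology, and therefore restricts to the dashed equivalence.
\end{itemize}

We use the following conventions.
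\begin{itemize}
\item We put $d=n^2+n$ and $q=2p-2$. Since $\cF$ is non-principal, we may and do consider only primes with $q>d+1$. These satisfy $p>n+1$.
\item $E=E(n)$ is Johnson--Wilson theory, so $E_*=\Z_{(p)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$. We put $v_0=p$ and $I_j=(v_0,\dots,v_{j-1})$.
\item $\Comod_p$ is the category of graded $E_*E$-comodules, with the Koszul symmetry, and $M\langle k\rangle$ is $M$ with its degrees raised by $k$. The words \emph{flat}, \emph{finitely generated}, and \emph{torsion} refer to the underlying $E_*$-module. Torsion means that each element is killed by a power of $I_n$.
\item $[X,Y]$ is the set of homotopy classes of maps. Tensor products on stable $\infty$-categories are exact in each variable.
\item Large categories are regarded as small ones in a larger universe when necessary.
\end{itemize}

\section{Purity and torsion}

In this section the prime is fixed. We isolate a few properties shared by $\Spnp$ and $\Frnp$ and draw their consequences.

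\subsection{The context}\label{ssec:context}

We need three facts about comodules.
\begin{enumerate}
\item[(A1)] Every comodule has injective dimension at most $d$. This is a consequence of Morava's vanishing theorem; see \cite[Theorem 5.1]{HSa99} and \cite[Theorem 2.4]{Pst21}. All that matters for us is that $d$ is independent of $p$.
\item[(A2)] The injective comodules are the retracts of the comodules $E_*E\otimes_{E_*}Q$ with $Q$ an injective graded module. As $E_*$ is Noetherian, they are closed under direct sums.
\item[(A3)] Every comodule is a quotient of a flat one \cite[1.4.4 and 1.4.9]{Hov04}. As $E_*$ has global dimension at most $n+1$, every comodule has a flat resolution of length at most $n+1$.
\end{enumerate}

A comodule is \emph{pure of weight $w\in\Z/q$} if it vanishes in all degrees not congruent to $w$. Since $E_*E$ is concentrated in degrees divisible by $q$, every comodule splits naturally as a sum $M=\bigoplus_wM_w$ of pure ones. In particular, the resolutions in (A1) and (A3) of a pure comodule can be chosen pure of the same weight.

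\begin{defn}\label{def:context}
A \emph{chromatic context} at $p$ consists of a presentably symmetric monoidal stable $\infty$-category $\cC$ whose unit $\one$ is a compact generator, a functor $H\colon h\cC\to\Comod_p$, and an object $F\in\cC$, subject to the following conditions.
\begin{enumerate}
\item[(C1)] $H$ is homological and conservative, it preserves direct sums, and $H\Sigma X\cong (HX)\langle1\rangle$ naturally.
\item[(C2)] $H$ is lax symmetric monoidal. The map $E_*\to H\one$ is an isomorphism, and so is $HX\otimes HY\to H(X\otimes Y)$ whenever $HX$ is flat.
\item[(C3)] Every injective comodule is the homology of an object. If $HI$ is injective, then $[X,I]\to\Hom(HX,HI)$ is bijective for all $X$.
\item[(C4)] There are functors $H=H_0,H_1,\dots,H_n=K$ to graded $E_*$-modules and long exact sequences
\[
\cdots\to (H_jX)\langle|v_j|\rangle\xrightarrow{v_j}H_jX\to H_{j+1}X\to (H_jX)\langle|v_j|+1\rangle\to\cdots.
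\]
The functor $K$ takes values in vector spaces over the graded field $E_*/I_n$, and $K(X\otimes Y)\cong KX\otimes KY$.
\item[(C5)] $HF$ is nonzero, finitely generated, and torsion.
\end{enumerate}
An object $X$ is \emph{pure of weight $w$} if $HX$ is. We write $\ccC$ for the Bousfield localization of $\cC$ at $F$.
\end{defn}

Fix a chromatic context. Given $Y\in\cC$, embed $HY$ in an injective comodule. By (C3), the embedding is realized by a cofiber sequence
\begin{equation}\label{eq:adams}
Y\to I\to Y'
\end{equation}
which is short exact on homology. If $HY$ has injective dimension at most $e$, where $e\geq 1$, then $HY'$ has injective dimension at most $e-1$. If $Y$ is pure, we choose $I$, and hence $Y'$, pure of the same weight.

\subsection{Pure objects}

The next lemma is the classical sparseness argument; compare \cite[Section 2]{Pst21}.

\begin{lem}\label{lem:sparse}
Let $X$ and $Y$ be pure of weights $v$ and $w$.
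\begin{enumerate}
\item $[X,Y]=0$ unless $w-v\in\{0,1,\dots,d\}\subset\Z/q$.
\item If $v=w$, then $[X,Y]\to\Hom(HX,HY)$ is bijective.
\item Every pure comodule is the homology of an object of $\cC$.
\end{enumerate}
\end{lem}
\begin{proof}
From \eqref{eq:adams} we obtain an exact sequence
\[
[X,\Sigma^{-1}Y']\to[X,Y]\to[X,I]\to[X,Y'],
\]
in which $\Sigma^{-1}Y'$ has weight $w-1$. If $HY$ has injective dimension at most $e$, it follows by induction that $[X,Y]=0$ unless $w-v\in\{0,\dots,e\}$; the case $e=0$ is (C3). This proves (1).

Suppose $v=w$. The first term of the sequence vanishes by (1), because $q>d+1$. By (C3) and the same induction, $[X,Y]$ is the kernel of $\Hom(HX,HI)\to\Hom(HX,HY')$. This proves (2).

For (3), we induct on the injective dimension of the pure comodule $M$, again starting from (C3). Choose an exact sequence $0\to M\to J\to M'\to0$ of pure comodules of one weight with $J$ injective. Both $J$ and $M'$ are realized, and by (2) so is the map between them. Its fiber has homology $M$.
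\end{proof}

\subsection{Compact, torsion, and invertible objects}

\begin{lem}\label{lem:compact}
An object $X\in\cC$ is compact if and only if $HX$ is finitely generated.
\end{lem}
\begin{proof}
The compact objects form $\Thick(\one)$, so they have finitely generated homology over the Noetherian ring $E_*$. Conversely, let $HX$ be finitely generated. For a family $(Y_i)$, consider the maps
\[
\textstyle\bigoplus_i[X,\Sigma^kY_i]\to[X,\Sigma^k\bigoplus_iY_i],\qquad k\in\Z.
\]
If all $HY_i$ are injective, these are bijective by (A2) and (C3). The general case follows by induction on the largest injective dimension of the $HY_i$, using \eqref{eq:adams} and the five lemma.
\end{proof}

In particular, $F$ is compact. Let $\cC^{\tors}$ be the localizing subcategory it generates. Its compact objects form $\Thick(F)$, and are those of its objects which are compact in $\cC$. Local duality \cite[Theorems 3.3.3 and 3.3.5]{HPS97}, \cite[Theorem 2.21 and Proposition 2.34]{BHV18} says the following. The subcategory $\cC^{\tors}$ is a tensor ideal, and the right adjoint of its inclusion is $T\otimes-$ for an object $T\in\cC^{\tors}$ with a map $T\to\one$. Moreover, localization at $F$ restricts to a symmetric monoidal equivalence
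\begin{equation}\label{eq:duality}
(\cC^{\tors},\otimes,T)\simeq\ccC.
\end{equation}

\begin{lem}\label{lem:torsion}
\leavevmode
\begin{enumerate}
\item An object $X\in\cC$ lies in $\cC^{\tors}$ if and only if $HX$ is torsion.
\item Every invertible object of $\cC^{\tors}$ is pure. In particular, $T$ is pure.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $HX$ is torsion. By (C4), all $H_jX$ are torsion. If $H_jX$ is nonzero in some degree congruent to $w$ modulo $q$, then so is the kernel of $v_j$, since $q$ divides $|v_j|$. Hence $H_{j+1}X$ is nonzero in some degree congruent to $w+1$. We conclude:
\begin{equation}\label{eq:socle}
\text{if $HX$ is torsion and $(HX)_w\ne0$, then $(KX)_{w+n}\ne0$.}
\end{equation}
In particular, $KF\ne0$. It is finite dimensional by (C4) and (C5).

The objects with torsion homology form a localizing subcategory containing $F$, which gives one direction of (1). Conversely, let $HX$ be torsion and let $Y$ be the cofiber of $T\otimes X\to X$. Then $HY$ is torsion and $F\otimes Y=0$. The K\"unneth formula gives $KY=0$, so $Y=0$ by \eqref{eq:socle} and (C1).

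For (2), let $P,Q\in\cC^{\tors}$ satisfy $P\otimes Q\simeq T$. Tensoring with $F$ gives $KP\otimes KQ\otimes KF\cong KF$. Thus $KP$ is one dimensional, and so it lies in a single residue class of degrees. By \eqref{eq:socle}, the same is true of $HP$.
\end{proof}

\subsection{Examples}

\begin{prop}\label{prop:examples}
Both $\Spnp$ and $\Frnp$ underlie chromatic contexts, whose localizations are $\cSpnp$ and $\cFrnp$.
\end{prop}
\begin{proof}
The unit of $\Spnp$ is a compact generator by the smash product theorem \cite{Rav92}. Take $H=E_*(-)$ and $H_j=(E/I_j)_*(-)$, so that $K$ is Morava $K$-theory, and let $F$ be the $E$-localization of a finite complex of type $n$. Conditions (C1), (C2), (C4), and (C5) are basic properties of these homology theories. Condition (C3) is the standard input for the Adams spectral sequence based on injective resolutions: for an injective comodule $J$, the spectrum representing $\Hom(E_*(-),J)$ is $E$-local and has homology $J$; see \cite{Dev97} or \cite[Section 2]{Pst21}. By conservativity, any object with homology $J$ is equivalent to this one.

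For $\Frnp$, we first recall a more convenient description. Quasi-periodic complexes are the same as graded comodules for Morava $E$-theory equipped with a differential \cite[Proposition 3.3]{Pst21}. Base change identifies $\Comod_p$ symmetric monoidally with the category of graded comodules for Morava $E$-theory \cite[Section 4]{HSt05}. So $\Frnp$ is the $\infty$-category of differential objects in $\Comod_p$, with the quasi-isomorphisms inverted. Its unit is a compact generator for $p>n+1$; see \cite{Hov04} and \cite[Theorem 4.11]{BH18}, or the construction of $\Frnp$ in \cite[Section 5]{BSS20}.

The tensor product is derived using cell objects built from dualizable comodules \cite[Section 6]{BR11}, and such comodules are projective over $E_*$. Forgetting the coaction is therefore a symmetric monoidal functor to the derived category of dg $E_*$-modules; see also \cite[Section 3]{Hea22}. Let $HX$ be the homology of $X$, let $H_jX$ be the homology of $E_*/I_j\otimes^{L}_{E_*}X$, and let $F=E_*/I_n$. Conditions (C1) and (C5) are clear. Conditions (C2) and (C4) follow from the K\"unneth theorem for dg modules and the regularity of $v_0,\dots,v_{n-1}$.

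For (C3), give an injective comodule $J$ the zero differential. Since $\Hom(-,J)$ is exact, the group of chain homotopy classes of maps $X\to J$ is $\Hom(HX,J)$. This functor of $X$ inverts quasi-isomorphisms, so it computes $[X,J]$. As before, any object with homology $J$ is equivalent to $J$.
\end{proof}

\section{Protoproducts}

From now on, $(\cC_p,H,F_p)_p$ is a family of chromatic contexts, one for each prime under consideration.

\subsection{Pure objects in the ultraproduct}

Write $\cC_\cF=\Ult\cC_p$. Its objects are represented by families $X=(X_p)$, and $[X,Y]=\Ult[X_p,Y_p]$. It is stable and symmetric monoidal, with cofibers and tensor products formed componentwise. It is also idempotent complete: idempotents in its homotopy category split componentwise, which suffices for a stable $\infty$-category \cite[Lemma 1.2.4.6]{HA}. Homology is a conservative homological functor $H$ to the abelian category $\Ult\Comod_p$. We call an object of the latter \emph{injective}, \emph{flat}, \emph{torsion}, or \emph{finitely generated} if almost all of its components are. Injective objects in this sense are categorically injective.

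Consider the group
\[
W=\Ult\Z/(2p-2).
\]
Since $\cF$ is non-principal, the diagonal map $\Z\to W$ is injective, and we regard $\Z$ as a subgroup of $W$. An object of $\cC_\cF$ or of $\Ult\Comod_p$ is \emph{pure of weight $w=(w_p)\in W$} if its $p$th component is pure of weight $w_p$ for almost all $p$. Because $d$ does not depend on $p$, Lemma~\ref{lem:sparse} holds in $\cC_\cF$ with $W$ in place of $\Z/q$. Conditions (C2) and (C3) pass to $\cC_\cF$ as well.

\begin{defn}
Let $\cA\subseteq\Ult\Comod_p$ be the full subcategory of finite direct sums of pure objects, and let $\cA^{\flt}\subseteq\cA$ consist of the flat ones. Let $\cT\subseteq\cC_\cF$ be the thick subcategory generated by the pure objects.
\end{defn}

The objects of $\cA$ are the families of comodules with a bounded number of nonzero weight summands. Hence $\cA$ is closed under subobjects, quotients, extensions, shifts, and tensor products, and $H$ maps $\cT$ into $\cA$. The bounds in (A1) and (A3) are uniform in $p$, so every object of $\cA$ has a finite injective resolution and a finite flat resolution in $\cA$.

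\subsection{The protoproduct and its unit}

Let $\cP$ be the thick subcategory of $\Ult\cC_p^{\tors}$ generated by its invertible objects, that is, by the families $(P_p)$ with $P_p\in\Pic(\cC_p^{\tors})$. It is symmetric monoidal with unit $T=(T_p)$, and each of its objects has a dual in $\cP$. Let $\cK\subseteq\cP$ consist of the objects whose components are almost all compact. By Lemmas~\ref{lem:compact} and~\ref{lem:torsion},
\begin{equation}\label{eq:KPT}
\cK=\{X\in\cP\mid HX\text{ is finitely generated}\}\qquad\text{and}\qquad\cP\subseteq\cT.
\end{equation}
Tensoring with an invertible object of $\cC_p^{\tors}$ preserves compact objects, so $\cK$ is a thick tensor ideal of $\cP$.

\begin{lem}\label{lem:proto}
There is an equivalence $\Proto\ccC_p\simeq\Ind\cK$ of non-unital symmetric monoidal $\infty$-categories. This $\infty$-category is compactly generated, stable, $\Q$-linear, and unital.
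\end{lem}
\begin{proof}
By \eqref{eq:duality}, we may replace $\ccC_p$ by $\cC_p^{\tors}$. An object of $\Ult\cC_p^{\tors}$ lies in $\cP$ if and only if, for some $k$, it is a retract of an object built from $k$ invertible ones. Such a presentation involves finitely many objects, maps, and cofiber sequences. It therefore exists in the ultraproduct if and only if it exists, with the same $k$, for almost all $p$. Hence $\cK=\colim_k\Ult\PicCell_k(\cC_p^{\tors})$, which gives the equivalence. Since $\cK$ is essentially small and stable, $\Ind\cK$ is compactly generated and stable. It is $\Q$-linear because any nonzero integer acts invertibly on $\cC_p$ for almost all $p$.

It remains to find a unit. Let $u\to T$ be the counit at $T$ for the right adjoint of the inclusion $\Ind\cK\subseteq\Ind\cP$. Its cofiber $c$ is right orthogonal to $\cK$. For $X,Y\in\cK$, we have $Y\otimes X^\vee\in\cK$ and therefore
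\[
[Y,c\otimes X]=[Y\otimes X^\vee,c]=0.
\]
On the other hand, $c\otimes X$ lies in $\Ind\cK$, because $\cK$ is an ideal. So $c\otimes X=0$ for all $X\in\cK$, and hence for all $X\in\Ind\cK$. Thus $u\otimes-\simeq\mathrm{id}$ on $\Ind\cK$.
\end{proof}

\section{The proof of the main theorem}

We now describe $\cT$ in terms of $\cA$. This is done first for objects graded by their weights, and then the grading is removed.

\subsection{Graded objects: Realization}

We begin with the universal property of the bounded derived $\infty$-category. The multiplicative statement is known as well; see \cite{NW25} for a general treatment.

\begin{lem}\label{lem:Db}
Let $\cE$ be an exact category and $\cM$ a stable $\infty$-category.
\begin{enumerate}
\item An additive functor $f\colon\cE\to\cM$ taking short exact sequences to cofiber sequences extends uniquely to an exact functor $D^b(\cE)\to\cM$.
\item A symmetric monoidal structure on $\cE$ which is exact in each variable extends canonically to $D^b(\cE)$. If $\cM$ and $f$ are symmetric monoidal, then so is the extension in (1).
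\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \cite[Corollary 7.4.12]{BCKW}. By \cite[Theorem 7.4.9]{BCKW}, the $\infty$-category $K^b(\cE)$ of bounded complexes is the stable subcategory generated by $\cE$ in the $\infty$-category of additive presheaves of spectra on $\cE$. Day convolution makes it symmetric monoidal, and a symmetric monoidal $f$ extends to a symmetric monoidal exact functor on it \cite[Proposition 4.8.1.10]{HA}. The acyclic complexes are closed under tensoring with objects of $\cE$, so the thick subcategory they generate is an ideal. Both the symmetric monoidal structure and the functor therefore descend to the Verdier quotient $D^b(\cE)$ \cite[Theorem I.3.6]{NS18}.
\end{proof}

The subcategory $\cA^{\flt}\subseteq\cA$ is closed under extensions and kernels of epimorphisms, and every object of $\cA$ has a finite resolution by objects of $\cA^{\flt}$. Hence $D^b(\cA^{\flt})\to D^b(\cA)$ is an equivalence \cite[Section 12]{Kel96}. We write
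\[
\cD=D^b(\cA)\simeq D^b(\cA^{\flt})
\]
and equip $\cD$ with the symmetric monoidal structure of Lemma~\ref{lem:Db}(2) for $\cE=\cA^{\flt}$. Note that $\cD$ does not depend on the family $(\cC_p)$.

Let $\cG$ be the $\infty$-category of finitely supported $W$-graded objects $Z=(Z_w)_{w\in W}$ of $\cC_\cF$. It is a symmetric monoidal subcategory of $\Fun(W,\Ind\cC_\cF)$ under Day convolution, and the functor
\[
U\colon\cG\to\cC_\cF,\qquad UZ=\textstyle\bigoplus_wZ_w,
\]
is exact and symmetric monoidal. Let $\cB\subseteq\cG$ be the full subcategory of those $Z$ for which each $Z_w$ is pure of weight $w$. These are the analogues of the pure diagrams of \cite[Section 2]{Pst21}.

\begin{lem}\label{lem:beta}
The functor $HU\colon\cB\to\cA$ is an equivalence of $\infty$-categories. Its inverse $\beta\colon\cA\to\cB\subseteq\cG$ is additive, takes short exact sequences to cofiber sequences, and is symmetric monoidal on $\cA^{\flt}$.
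\end{lem}
\begin{proof}
For $Z,Z'\in\cB$ and $i>0$, we have
\[
\pi_i\Map(Z,Z')=\textstyle\bigoplus_w[Z_w,\Sigma^{-i}Z'_w]=0
\]
by Lemma~\ref{lem:sparse}(1), because $-i\notin\{0,\dots,d\}$ in $W$. So $\cB$ is an ordinary category. There are no nonzero maps between pure objects of $\cA$ of different weights, so parts (2) and (3) of Lemma~\ref{lem:sparse} show that $HU$ is an equivalence. It is additive, and hence so is $\beta$.

A short exact sequence $0\to M'\to M\to M''\to0$ is a commutative square in $\cA$ with one corner zero. Its image under $\beta$ gives a map from the cofiber of $\beta M'\to\beta M$ to $\beta M''$. This map is an isomorphism on homology, and thus an equivalence.

By (C2), the objects of $\cB$ with flat homology contain the unit and are closed under tensor products, and $HU$ is symmetric monoidal on their homotopy category. As $\cB$ is an ordinary category, there are no further coherences to provide. The inverse of this symmetric monoidal equivalence is the restriction of $\beta$ to $\cA^{\flt}$.
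\end{proof}

The next result produces a realization functor in the sense of \cite{BBD82}. Testing its full faithfulness on injectives is a standard device; compare \cite[Proposition 1.3.3.7]{HA}.

\begin{prop}\label{prop:real}
The functor $\beta$ extends to a fully faithful, exact, symmetric monoidal functor $\rho\colon\cD\to\cG$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:Db}(1) provides $\rho$. By uniqueness, its restriction along $D^b(\cA^{\flt})\simeq\cD$ is the extension of $\beta|_{\cA^{\flt}}$, which is symmetric monoidal by Lemma~\ref{lem:Db}(2).

The injective objects of $\cA$ generate $\cD$ as a stable $\infty$-category. It is therefore enough to show that
\[
[M,\Sigma^kJ]_{\cD}\to[\beta M,\Sigma^k\beta J]_{\cG}
\]
is bijective for $M,J\in\cA$ with $J$ injective. For $k=0$, this is Lemma~\ref{lem:beta}. For $k\ne0$, the source vanishes. By (C3), the target is $\bigoplus_w\Hom(M_w,J_w\langle k\rangle)$, which vanishes because $w+k\ne w$ in $W$.
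\end{proof}

\subsection{Removing the grading: Periodization}

Write $\one(w)\in\cG$ for the unit placed in degree $w$, and put $Z(w)=\one(w)\otimes Z$, so that $Z(w)_v=Z_{v-w}$. The functor $\one(-)\colon W\to\cG$ is symmetric monoidal, and its composite with $U$ is the constant symmetric monoidal functor at $\one$. In particular, $U(Z(w))\simeq UZ$. Writing a map between finite sums as a matrix, we see that $U$ induces an isomorphism
\begin{equation}\label{eq:matrix}
\textstyle\bigoplus_{w\in W}[Z,Z'(w)]\xrightarrow{\ \cong\ }[UZ,UZ'].
\end{equation}

Let $E_*$ also denote the unit of $\cA$. For $k\in\Z$, we have $\beta(E_*\langle k\rangle)\simeq\Sigma^k\one(k)$. So $\one(k)$ lies in the image of $\rho$, and Proposition~\ref{prop:real} yields a symmetric monoidal functor
\[
\lambda\colon\Z\to\cD\qquad\text{with}\qquad\rho\lambda\simeq\one(-)|_{\Z}\quad\text{and}\quad\lambda(k)\simeq\Sigma^{-k}E_*\langle k\rangle.
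\]
A symmetric monoidal functor out of $\Z$ is in particular a $\Z$-graded commutative algebra. Taking the direct sum, we obtain a commutative algebra
\[
R=\textstyle\bigoplus_{k\in\Z}\lambda(k)\in\Ind\cD.
\]

\begin{lem}\label{lem:R}
Up to equivalence, the symmetric monoidal functor $\lambda$, and hence the commutative algebra $R$, is independent of the family $(\cC_p)$.
\end{lem}
\begin{proof}
A symmetric monoidal functor $\Z\to\cD$ is a map from the Eilenberg--Mac\,Lane spectrum of $\Z$ to the Picard spectrum of $\cD$. The latter is $1$-truncated, because the unit of $\cD$ lies in $\cA$ and so has a discrete space of endomorphisms. The map from the sphere spectrum to the Eilenberg--Mac\,Lane spectrum of $\Z$ has $2$-connective cofiber. Hence $\lambda$ is determined up to homotopy by the equivalence class of $\lambda(1)\simeq\Sigma^{-1}E_*\langle1\rangle$.
\end{proof}

The following proposition identifies $\cT$ with the thick hull of an orbit category of $\cD$, in the spirit of \cite{Kel05}.

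\begin{prop}\label{prop:period}
The subcategory $\cT\subseteq\cC_\cF$ is closed under tensor products, and there is a symmetric monoidal equivalence
\[
\Psi\colon\Mod_R(\Ind\cD)^\omega\xrightarrow{\ \sim\ }\cT\qquad\text{with}\qquad\Psi(R\otimes-)\simeq U\rho.
\]
\end{prop}
\begin{proof}
Let $G\colon\Ind\cD\to\Ind\cC_\cF$ be the extension of $U\rho$. Since $G\lambda$ is constant at $\one$, the algebra $GR$ is the group algebra $\bigoplus_{k\in\Z}\one$. Its augmentation $GR\to\one$ is a map of commutative algebras which is the identity on each summand. Define
\[
\Psi\colon\Mod_R(\Ind\cD)\to\Ind\cC_\cF,\qquad\Psi(N)=\one\otimes_{GR}GN.
\]
This functor is exact and symmetric monoidal, and $\Psi(R\otimes-)\simeq G$.

The compact $R$-modules form the thick subcategory generated by the modules $R\otimes M$ with $M\in\cA$. For $M,M'\in\cA$ and $i\in\Z$, compactness of $M$ and Proposition~\ref{prop:real} give
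\[
[R\otimes M,\Sigma^iR\otimes M']_R\cong\bigoplus_{k\in\Z}[M,\Sigma^i\lambda(k)\otimes M']_{\cD}\cong\bigoplus_{k\in\Z}[\beta M,\Sigma^i(\beta M')(k)]_{\cG}.
\]
By the description of the augmentation, $\Psi$ acts on the $k$th summand by applying $U$. Under \eqref{eq:matrix}, the map to $[U\beta M,\Sigma^iU\beta M']$ induced by $\Psi$ is therefore the inclusion of the summands indexed by $\Z\subseteq W$. The summand indexed by an arbitrary $w\in W$ is
\[
\textstyle\bigoplus_{v\in W}[(\beta M)_v,\Sigma^i(\beta M')_{v-w}].
\]
By Lemma~\ref{lem:sparse}(1), it vanishes unless $i-w\in\{0,\dots,d\}$, and this forces $w\in\Z$. Thus $\Psi$ is fully faithful on compact modules.

Both $\Mod_R(\Ind\cD)^\omega$ and $\cC_\cF$ are idempotent complete. So the image of the former is the thick subcategory of $\cC_\cF$ generated by the objects $U\beta M$. These are exactly the finite sums of pure objects, and hence the image is $\cT$. Since compact $R$-modules are closed under tensor products, so is $\cT$.
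\end{proof}

\subsection{Finishing the proof: Homology}

Let $(\cC'_p,H',F'_p)_p$ be a second family of chromatic contexts. We mark everything attached to it with a prime.

\begin{thm}\label{thm:pure}
There is a symmetric monoidal equivalence $\Phi\colon\cT\to\cT'$ such that $H'\Phi X\cong HX$ for all $X\in\cT$.
\end{thm}
\begin{proof}
Identify $R$ with $R'$ by Lemma~\ref{lem:R}, and put $\Phi=\Psi'\Psi^{-1}$. Then $\Phi U\beta\simeq U'\beta'$. For $X\in\cT$ and injective $J\in\cA$, condition (C3) gives isomorphisms
\[
\Hom(HX,J)\cong[X,U\beta J]\cong[\Phi X,U'\beta'J]\cong\Hom(H'\Phi X,J),
\]
natural in $J$. A left exact functor on $\cA$ is determined by its restriction to these injectives. Hence $\Hom(HX,-)\cong\Hom(H'\Phi X,-)$ on $\cA$, and the Yoneda lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:examples}, we may apply Theorem~\ref{thm:pure} to $\cC_p=\Spnp$ and $\cC'_p=\Frnp$. An isomorphism in $\cA$ is an isomorphism of almost all components. So $HX$ is torsion, or finitely generated, if and only if $H'\Phi X$ is.

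Let $\cT^{\tors}=\cT\cap\Ult\cC_p^{\tors}$. It is closed under tensor products. By Lemma~\ref{lem:torsion}(2), it contains the unit and all invertible objects of $\Ult\cC_p^{\tors}$, so that $\cP=\Thick(\Pic\cT^{\tors})$. By Lemma~\ref{lem:torsion}(1), it consists of the objects of $\cT$ with torsion homology. Thus $\Phi$ restricts to a non-unital symmetric monoidal equivalence $\cT^{\tors}\simeq(\cT')^{\tors}$.

Such an equivalence preserves the unit and the invertible objects, so it identifies $\cP$ with $\cP'$. By \eqref{eq:KPT}, it identifies $\cK$ with $\cK'$. Lemma~\ref{lem:proto} now gives non-unital symmetric monoidal equivalences
\[
\Proto\cSpnp\simeq\Ind\cK\simeq\Ind\cK'\simeq\Proto\cFrnp
\]
of compactly generated $\Q$-linear stable $\infty$-categories, all of which are unital. As recalled in Section~\ref{ssec:main}, these equivalences are then symmetric monoidal.
\end{proof}

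\subsection{The $E$-local categories}

The same equivalence $\Phi$ gives the main theorem of \cite{BSS20}, compatibly with Theorem~\ref{thm:main}. We make no claim that our equivalences are homotopic to those constructed in \cite{BSS20,BSS21}.

For $q>d$, the invertible objects of $\cC_p=\Spnp$ and of $\cC_p=\Frnp$ are the shifts of the unit, by \cite{HSa99} and \cite{Hea22} respectively. In particular, they are pure. Hence $\Proto\cC_p=\Ind\cS$, where $\cS=\Thick(\Pic\cT)$. With $u$ as in the proof of Lemma~\ref{lem:proto}, we have a localization functor
\[
\Proto\cC_p=\Ind\cS\xrightarrow{T\otimes-}\Ind\cP\xrightarrow{u\otimes-}\Ind\cK\simeq\Proto\ccC_p.
\]

\begin{cor}
There is a commutative square of symmetric monoidal functors
\[
\xymatrix@R=1.5pc{
\Proto\Spnp\ar[r]\ar[d]_{\sim} & \Proto\cSpnp\ar[d]^{\sim}\\
\Proto\Frnp\ar[r] & \Proto\cFrnp.}
\]
\end{cor}
\begin{proof}
Being symmetric monoidal, $\Phi$ identifies $\cS$ with $\cS'$. The functors $T\otimes-\colon\cT\to\cT^{\tors}$ and $u\otimes-\colon\Ind\cP\to\Ind\cK$ are right adjoint to the inclusions. They are therefore the Verdier quotients by their kernels, which are tensor ideals, and this makes them symmetric monoidal \cite[Theorem I.3.6]{NS18}. The kernels are the right orthogonals of $\cT^{\tors}$ and of $\cK$, so $\Phi$ matches them with their primed counterparts. The square commutes by the universal property of symmetric monoidal Verdier quotients.
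\end{proof}

\end{document}
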